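\documentclass{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calR}{\mathcal{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Uniqueness and stability of Appleton's solitons]{A short proof of the uniqueness and stability of Appleton's solitons}
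\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Law recently showed that Appleton's noncollapsed steady gradient Ricci solitons are unique within their ansatz, and that the four-dimensional ones, on $\OO_{\CP^1}(-k)$ with $k\geq 3$, are strictly linearly stable. We give short proofs of both theorems. Stability comes from an identity, valid on any oriented four-dimensional steady soliton of positive scalar curvature, which writes the stability energy as a sum of nonnegative terms whenever the self-dual block of the curvature operator is nonnegative. The proof uses neither separation of variables nor computer algebra.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A steady gradient Ricci soliton is a Riemannian manifold $(M,g)$ with a function $f$ such that
\begin{equation}\label{eq:soliton}
    \Ric=\nabla^2 f.
\end{equation}
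Such a metric moves by diffeomorphisms under Ricci flow, and is a natural candidate for the blowup limit of a Type II singularity. Whether it should be expected in a generic flow depends on its stability.

The variational study of stability for solitons goes back to Cao, Hamilton and Ilmanen \cite{chi}. For noncompact steady solitons, Deruelle \cite{deruelle} obtained strict linear stability under positivity assumptions on the curvature, which cover the Bryant soliton, and showed how it leads to dynamical stability. Han, Hebbar and \v{S}e\v{s}um \cite{hhs} have applied this theory to Lai's four-dimensional solitons. Steady and expanding K\"ahler--Ricci solitons are linearly stable, by work of Naff and Ozuch \cite{naff-ozuch} in real dimension four and of Lavoyer and Thompson \cite{lavoyer-thompson} in general.

This paper concerns the non-K\"ahler steady solitons of Appleton \cite{appleton}. Let $(X,\bar g)$ be a compact K\"ahler--Einstein manifold of complex dimension $m-1\geq 1$ with $\Ric_{\bar g}=2m\bar g$, and let $p$ be the divisibility of $c_1(X)$. For an integer $k>p$, let $M$ be the total space of the line bundle with first Chern class $-(k/p)c_1(X)$. Away from the zero section, Appleton's ansatz reads
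\begin{equation}\label{eq:ansatz}
    g=ds^2+a(s)^2\sigma^2+b(s)^2\pi^*\bar g,\qquad f=f(s),
\end{equation}
where $s$ is the distance to the zero section, $\pi$ is the projection to $X$, and $\sigma$ is a fixed connection form on the circle bundle. He proved that $M$ carries a complete noncollapsed soliton of this form \cite[Theorem 1.5]{appleton}, and conjectured that there is only one. When $X=\CP^1$ we have $m=p=2$ and $M=\OO_{\CP^1}(-k)$ with $k\geq 3$.

We give new proofs of the two main results of Law \cite{law}. The first settles the uniqueness question.

\begin{theorem}\label{thm:uniqueness}
    For every $(X,\bar g)$ and $k>p$ as above, $M$ carries exactly one complete noncollapsed steady gradient Ricci soliton of the form \eqref{eq:ansatz}, up to scaling and isometry.
\end{theorem}

\begin{remark}
    Theorem \ref{thm:uniqueness} was found independently by Deng and Wang \cite{deng-wang}, and in dimension four by Ribeiro and Tran \cite{ribeiro-tran}. Like \cite{law} and \cite{deng-wang}, we compare two solutions at equal values of $a/b$, and we use Law's variables. Our simplification is to normalize the differences so that a single application of Gronwall's inequality suffices. It replaces the Taylor expansions, the first-contact argument and the appeal to analyticity in Law's comparison.
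\end{remark}

The second result, which occupies most of \cite{law}, is stability in dimension four. For a compactly supported symmetric $2$-tensor $h$, put
\begin{equation}\label{eq:energy}
    \calE[h]=\int_M\bigl(|\nabla h|^2-2\inner{\Rm(h)}{h}\bigr)e^f,
\end{equation}
where $\Rm$ denotes the usual action of curvature on symmetric $2$-tensors, with the sign for which $\Rm(g)=\Ric$. The soliton is \emph{strictly linearly stable} if there is $\mu>0$ with $\calE[h]\geq\mu\int_M|h|^2e^f$ for all smooth compactly supported $h$.

\begin{theorem}\label{thm:stability}
    Appleton's soliton on $\OO_{\CP^1}(-k)$ is strictly linearly stable for each $k\geq 3$.
\end{theorem}

Together with \cite{deruelle}, this yields dynamical stability under Ricci flow, as explained in \cite[\S 1]{law}.

Law's proof of Theorem \ref{thm:stability} decomposes $h$ under the action of $U(2)$. One family of sectors is handled with a conformally K\"ahler structure and a series of ODE estimates. The other is handled with tensor harmonics and sixteen determinant inequalities checked by computer. We instead deduce the theorem from a criterion that involves no symmetry. On an oriented four-manifold, let
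\[
    A=W^++\frac{R}{12}I:\Lambda^+\to\Lambda^+
\]
be the self-dual block of the curvature operator, where $R$ is the scalar curvature.

\begin{theorem}\label{thm:criterion}
    Let $(M^4,g,f)$ be a complete, connected, oriented steady gradient Ricci soliton whose curvature tends to zero at infinity. Suppose that at every point $A$ has at least two positive eigenvalues, counted with multiplicity. Then $A\geq 0$ and $\calE\geq 0$. If in addition $\int_M|\Ric|^2e^f=\infty$, then $(M,g,f)$ is strictly linearly stable.
\end{theorem}

On Appleton's solitons $A$ has a double eigenvalue, and its positivity follows from a monotonicity lemma that is already needed for uniqueness.

Here is the idea behind Theorem \ref{thm:criterion}. A trace-free symmetric $2$-tensor can be viewed as an anti-self-dual $2$-form $S$ with values in $\Lambda^+$. By the Weitzenb\"ock formula of Naff and Ozuch \cite[Proposition 8]{naff-ozuch}, its energy is the weighted Hodge energy $\calQ[S]\geq 0$ plus a term involving only $A$. The difficulty is the trace of $h$, which is coupled to the trace-free part by the Ricci tensor. We remove the trace by subtracting a multiple $\varphi\Ric$ of the Ricci tensor, rather than a multiple of $g$. The tensor $\Ric$ is annihilated by the stability operator. The curvature $F$ of the bundle $\Lambda^+$ is annihilated by the weighted Hodge Laplacian, and its anti-self-dual part is the trace-free part of $\Ric$. Consequently $\calE[h]$ and $\calQ[S+\varphi F]$ have the same cross terms, and we obtain
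\begin{equation}\label{eq:identity}
    \calE[h]=\calQ[S+\varphi F]+\int_M\Bigl(2\inner{(\tr A-A)S}{S}+4\bigl((\tr A)^2-|A|^2\bigr)|\nabla\varphi|^2\Bigr)e^f.
\end{equation}
When $A\geq 0$, every term on the right is nonnegative.

We have not found \eqref{eq:identity} in the literature, but its ingredients have precedents. The closest is the K\"ahler case in \cite{naff-ozuch}, where the trace is absorbed using the parallel K\"ahler form. Conditions on $A$ alone give rigidity and stability of Einstein four-manifolds \cite{fks,artacho}. Factoring out a solution of the Jacobi equation is the classical ground state substitution, and $\Ric$ serves as a barrier for the stability operator in \cite{brendle,deruelle}. The step from two positive eigenvalues to $A\geq 0$ is an elementary case of an argument of Cao and Xie \cite[Proposition 3.1]{cao-xie}. Our constant $\mu$ comes from a compactness argument, so we do not recover the explicit weighted estimate that Law obtains along the way.

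The paper is arranged as follows. In \S\ref{sec:uniqueness} we study the soliton ODEs and prove Theorem \ref{thm:uniqueness}. In \S\ref{sec:preparations} we fix conventions and compute what we need of the curvature of Appleton's solitons. In \S\ref{sec:inequality} we prove \eqref{eq:identity} and Theorem \ref{thm:criterion}, and in \S\ref{sec:conclusion} we deduce Theorem \ref{thm:stability}. Apart from standard facts, we rely only on Appleton's existence theorem and on his results collected in Proposition \ref{prop:appleton}. The facts that we share with \cite{law} and \cite{naff-ozuch} are proved here.

\subsection*{Statement on AI usage}

This paper was written by a large language model. No step depends on numerical or symbolic machine computation.

\section{Uniqueness of Appleton's solitons}\label{sec:uniqueness}

\subsection{The ansatz}

For the metric \eqref{eq:ansatz}, equation \eqref{eq:soliton} becomes the following system \cite[\S 2]{appleton}; our $f$ is the negative of Appleton's.
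\begin{align}
    f''&=-\frac{a''}{a}-(2m-2)\frac{b''}{b},\label{eq:f}\\
    a''&=(2m-2)\Bigl(\frac{a^3}{b^4}-\frac{a'b'}{b}\Bigr)-a'f',\label{eq:a}\\
    b''&=\frac{2m}{b}-\frac{2a^2}{b^3}-\frac{a'b'}{a}-(2m-3)\frac{(b')^2}{b}-b'f'.\label{eq:b}
\end{align}
Smoothness at the zero section means that $a$ extends to a smooth odd function, that $b$ and $f$ extend to smooth even functions, and that
\[
    a'(0)=\kappa:=\frac{mk}{p}>m.
\]
By scaling $g$ and adding a constant to $f$, we arrange that $b(0)=1$ and $f(0)=0$. Write $Q=a/b$.

\subsection{Basic properties of solutions}

We quote the following from \cite[Corollary 3.5, Lemmas 4.1, 4.2 and 7.1, and Theorem 6.1]{appleton}.

\begin{proposition}[Appleton]\label{prop:appleton}
    Suppose that $(f,a,b)$ defines a complete soliton as above. Then $Q\leq 1$, the functions $a',b',f'$ are positive for $s>0$, and $f'$ is bounded. As $s\to\infty$, either $a$ has a finite limit and the soliton is collapsed, or
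    \begin{equation}\label{eq:asymptotics}
        a(s)\sim b(s)\sim c_*\sqrt{s}\qquad\text{for some }c_*>0.
    \end{equation}
\end{proposition}

From now on $(f,a,b)$ is complete and noncollapsed, so that \eqref{eq:asymptotics} holds.

\begin{lemma}\label{lem:Q}
    For $s>0$ we have $0<Q<1$ and $0<bQ'\leq\kappa b^{2-2m}$.
\end{lemma}

\begin{proof}
    Equations \eqref{eq:a} and \eqref{eq:b} give
    \begin{equation}\label{eq:Q}
        \bigl(e^fb^{2m-1}Q'\bigr)'=-2m\,e^fb^{2m-3}Q(1-Q^2)\leq 0.
    \end{equation}
    If $Q'(s_0)\leq 0$ for some $s_0>0$, then $Q$ is nonincreasing on $[s_0,\infty)$. As $Q\leq 1$ and $Q\to 1$, it equals $1$ there. Uniqueness for \eqref{eq:Q} then forces $Q\equiv 1$ on $(0,\infty)$, contrary to $Q(0)=0$. Hence $Q'>0$ and $Q<1$. The upper bound holds because $e^fb^{2m-1}Q'$ decreases from the value $\kappa$, and $f\geq 0$.
\end{proof}

\subsection{A change of variables}

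As in \cite[\S 2.3]{law}, set
\[
    x=Q^2,\qquad v=\frac{b'}{Q},\qquad y=af'+2a'+(2m-2)\frac{ab'}{b},\qquad z=bQ'.
\]
These are smooth even functions of $s$, and
\begin{equation}\label{eq:dictionary}
    ax'=2xz,\qquad a'=z+xv,\qquad \frac{ab'}{b}=xv,\qquad af'=y-2z-2mxv.
\end{equation}
We have $av'=bb''-vz$. By \eqref{eq:f}, we also have $y'=a'f'+a''+(2m-2)\bigl(a'b'/b-a(b')^2/b^2\bigr)$. Substituting \eqref{eq:b} and \eqref{eq:a} into these two formulas, and expanding \eqref{eq:Q}, we find
\begin{align}
    av'&=2m-yv-2x(1-v^2),\label{eq:v}\\
    ay'&=(2m-2)x^2(1-v^2),\label{eq:y}\\
    az'&=(2z+2xv-y)z-2mx(1-x).\label{eq:z}
\end{align}
At $s=0$ we have $z=\kappa$ and $y=2\kappa$, and then \eqref{eq:v} gives $v=m/\kappa$.

The next fact is contained in \cite[\S 2.3]{law}. An integrating factor gives it in one step.

\begin{lemma}\label{lem:v}
    For $s>0$ we have $v'<0$ and $0<v<m/\kappa<1$.
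\end{lemma}

\begin{proof}
    We have $v>0$ because $b'>0$. Differentiating \eqref{eq:v} and using \eqref{eq:dictionary} and \eqref{eq:y}, we get
    \[
        a(av')'+(y-4xv)\,av'=-(1-v^2)\bigl(4xz+(2m-2)x^2v\bigr).
    \]
    The function $\rho=e^fa^2b^{2m-6}$ satisfies $a\rho'/\rho=y-4xv$, so the left side equals $(a/\rho)(\rho av')'$. Let $[0,s_0)$ be the maximal interval on which $v<1$. On it, $\rho av'$ decreases strictly from $0$. Thus $v'<0$ and $v<m/\kappa$ on $(0,s_0)$, which shows that $s_0=\infty$.
\end{proof}

\subsection{Proof of uniqueness}

By Lemma \ref{lem:Q}, $x$ increases from $0$ to $1$, and $z\to 0$ as $x\to 1$. A smooth even function of $s$ is a smooth function of $s^2$, and $x=\kappa^2s^2+O(s^4)$. Hence $v,y,z$ are smooth functions of $x\in[0,1)$, with $z>0$. Denoting $d/dx$ by a dot, we rewrite \eqref{eq:v}--\eqref{eq:z} as
\begin{equation}\label{eq:system}
\begin{gathered}
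    2xz\dot v=2m-yv-2x(1-v^2),\qquad \dot y=\frac{(m-1)x(1-v^2)}{z},\\
    \dot z=\frac zx+v-\frac{y}{2x}-\frac{m(1-x)}{z}.
\end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:uniqueness}]
    Existence is \cite[Theorem 1.5]{appleton}. Take two normalized solitons, with associated functions $(v_i,y_i,z_i)$ of $x$, for $i=1,2$. These agree at $x=0$, and $\dot y_i(0)=0$. Therefore
    \[
        U=(U_1,U_2,U_3)=\Bigl(\frac{v_1-v_2}{x},\ \frac{y_2-y_1}{x^2},\ \frac{z_1-z_2}{x}\Bigr)
    \]
    is smooth on $[0,1)$. Subtracting the two copies of \eqref{eq:system} gives
    \begin{align*}
        \dot U_1&=-\frac1x\Bigl(1+\frac{y_1}{2z_1}\Bigr)U_1+\frac{v_1+v_2}{z_1}U_1+\frac{v_2}{2z_1}U_2-\frac{\dot v_2}{z_1}U_3,\\
        \dot U_2&=-\frac2xU_2+(m-1)\Bigl(\frac{v_1+v_2}{z_1}U_1+\frac{1-v_2^2}{z_1z_2}U_3\Bigr),\\
        \dot U_3&=U_1+\frac12U_2+\frac{m(1-x)}{z_1z_2}U_3.
    \end{align*}
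    This system has the form $\dot U=-x^{-1}DU+NU$, where $D=\diag(1+y_1/(2z_1),2,0)\geq 0$. By Lemma \ref{lem:v}, the entries of $N$ are continuous and nonnegative on $[0,1)$.

    Multiplying by $x$ and letting $x\to 0$ shows that $U_1(0)=U_2(0)=0$. After exchanging the two solitons if necessary, $U_3(0)\geq 0$. Thus the componentwise minimum $U^-=\min(U,0)$ vanishes at $x=0$. The signs of $D$ and $N$ give
    \[
        \frac12\frac{d}{dx}|U^-|^2=\inner{U^-}{\dot U}\leq\inner{U^-}{NU^-}\leq\norm{N}\,|U^-|^2,
    \]
    so $U^-\equiv 0$ by Gronwall's inequality. The third equation now shows that $U_3$ is nondecreasing. It is also nonnegative and tends to $0$ as $x\to 1$, so it vanishes identically. The third equation then yields $U_1=U_2=0$.

    Finally, \eqref{eq:dictionary} gives
    \[
        \frac{d\log b}{dx}=\frac{v}{2z},\qquad a=b\sqrt x,\qquad \frac{ds}{dx}=\frac{b}{2z\sqrt x},\qquad \frac{df}{dx}=\frac{y-2z-2mxv}{2xz}.
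    \]
    Since $\log b=s=f=0$ at $x=0$, the functions $v,y,z$ determine the soliton.
\end{proof}

\section{Preparations for stability}\label{sec:preparations}

\subsection{Conventions}\label{subsec:conventions}

Let $(M^4,g)$ be oriented. We work in an oriented orthonormal coframe $e^0,\dots,e^3$ and sum over repeated Latin indices. Our sign conventions are
\[
    [\nabla_i,\nabla_j]\theta_k=R_{ijkl}\theta_l,\qquad \Ric_{ik}=R_{ijkj},\qquad \Rm(h)_{ik}=R_{ijkl}h_{jl},
\]
so that the sectional curvatures are the numbers $R_{ijij}$. Symmetric tensors have the norm $|h|^2=h_{ij}h_{ij}$. Forms have the norm for which $e^{ij}=e^i\wedge e^j$ has length one when $i\neq j$. We regard $2$-tensors as matrices, and write their matrix product by juxtaposition.

The bundles $\Lambda^+$ and $\Lambda^-$ have the orthogonal frames
\begin{align*}
    \omega_1&=e^{01}+e^{23},&\omega_2&=e^{02}+e^{31},&\omega_3&=e^{03}+e^{12},\\
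    \eta_1&=e^{01}-e^{23},&\eta_2&=e^{02}-e^{31},&\eta_3&=e^{03}-e^{12}.
\end{align*}
With Greek indices running over $1,2,3$, these satisfy
\begin{equation}\label{eq:quaternions}
    \omega_\alpha\omega_\beta+\omega_\beta\omega_\alpha=\eta_\alpha\eta_\beta+\eta_\beta\eta_\alpha=-2\delta_{\alpha\beta}\,g,\qquad \omega_\alpha\eta_\beta=\eta_\beta\omega_\alpha,
\end{equation}
as well as $[\omega_1,\omega_2]=-2\omega_3$ and its cyclic permutations. The nine products $\eta_\beta\omega_\alpha$ form an orthogonal basis of the trace-free symmetric tensors $S^2_0$, and each has squared norm $4$. Hence
\[
    \tau:\Lambda^-\otimes\Lambda^+\to S^2_0,\qquad \tau(\eta\otimes\omega)=-\eta\omega,
\]
is a parallel isometric isomorphism.

The curvature operator $(\calR\gamma)_{ij}=\frac12R_{ijkl}\gamma_{kl}$ on $2$-forms has blocks $A,B,C$, defined by
\[
    \calR\omega_\alpha=\sum_\beta\bigl(A_{\alpha\beta}\omega_\beta+B_{\alpha\beta}\eta_\beta\bigr),\qquad
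    \calR\eta_\beta=\sum_\alpha\bigl(B_{\alpha\beta}\omega_\alpha+C_{\alpha\beta}\eta_\alpha\bigr).
\]
The matrices $A$ and $C$ are symmetric, with $\tr A=\tr C=R/4$. We write $\lambda_1\leq\lambda_2\leq\lambda_3$ for the eigenvalues of $A$, and $|A|^2=\lambda_1^2+\lambda_2^2+\lambda_3^2$. Expanding $R_{ijkl}$ in the frames above gives
\begin{equation}\label{eq:Rm-action}
    2\Rm(h)=-\sum_{\alpha,\beta}\Bigl(A_{\alpha\beta}\,\omega_\beta h\omega_\alpha+B_{\alpha\beta}\bigl(\eta_\beta h\omega_\alpha+\omega_\alpha h\eta_\beta\bigr)+C_{\alpha\beta}\,\eta_\beta h\eta_\alpha\Bigr).
\end{equation}
It also gives the curvature of the bundle $\Lambda^+$:
\begin{equation}\label{eq:bundle-curvature}
    [\nabla_i,\nabla_j]\omega=\frac12\sum_\alpha(\calR\omega_\alpha)_{ij}\,[\omega_\alpha,\omega].
\end{equation}

We encode this curvature in the globally defined $\Lambda^+$-valued $2$-form
\[
    F=\sum_\alpha\calR\omega_\alpha\otimes\omega_\alpha,
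\]
which is twice the component of the Riemann tensor in $\Lambda^2\otimes\Lambda^+$. A superscript $\pm$ on a section of $\Lambda^2\otimes\Lambda^+$ denotes its component in $\Lambda^\pm\otimes\Lambda^+$. Thus $F^-=\sum B_{\alpha\beta}\,\eta_\beta\otimes\omega_\alpha$ and $|F^+|^2=4|A|^2$. Taking $h=g$ in \eqref{eq:Rm-action}, we obtain
\begin{equation}\label{eq:Ric-F}
    \Ric=\frac R4g+\tau F^-,\qquad\text{and hence}\qquad |\Ric|^2-|F|^2=4\bigl((\tr A)^2-|A|^2\bigr).
\end{equation}

\subsection{Connection and curvature of Appleton's solitons}

In this subsection $m=2$ and $\kappa=k\geq 3$. The level sets of $s$ are copies of $\Sph^3/\Z_k$. Locally on them, choose a left-invariant coframe with $\sigma_1=\sigma$ and $\sigma_2^2+\sigma_3^2=\pi^*\bar g$, such that $d\sigma_1=2\sigma_2\wedge\sigma_3$ and cyclically. Put
\[
    e^0=ds,\qquad e^1=a\sigma_1,\qquad e^2=b\sigma_2,\qquad e^3=b\sigma_3,
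\]
and orient $M$ by this coframe, that is, by $ds\wedge\sigma\wedge d\sigma$.

\begin{lemma}\label{lem:appleton-curvature}
    On Appleton's soliton on $\OO_{\CP^1}(-k)$, the curvature tends to zero at infinity, and at every point
    \begin{equation}\label{eq:lambda2}
        \lambda_2\geq\frac{a'+Q^2}{6b^2}>0.
    \end{equation}
\end{lemma}

\begin{proof}
    The structure equations are $de^0=0$ and
    \[
        de^1=\frac{a'}{a}e^{01}+\frac{2a}{b^2}e^{23},\qquad de^2=\frac{b'}{b}e^{02}+\frac2ae^{31},\qquad de^3=\frac{b'}{b}e^{03}+\frac2ae^{12}.
    \]
    So each curvature component is a linear combination of $a''/a$, $b''/b$, and products of two of the functions $a'/a$, $b'/b$, $1/a$, $a/b^2$. By Lemmas \ref{lem:Q} and \ref{lem:v}, both $a'=z+xv$ and $b'=Qv$ are bounded. Hence these four functions tend to zero, by \eqref{eq:asymptotics}. Since $f'$ is bounded, \eqref{eq:a} and \eqref{eq:b} show that $a''/a$ and $b''/b$ tend to zero as well. This proves the first claim.

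    Next, write the connection on $\Lambda^+$ as $\nabla\omega_1=\theta_2\otimes\omega_3-\theta_3\otimes\omega_2$ and cyclically. As usual, the $1$-forms $\theta_\alpha$ are uniquely determined by the equation $d\omega_1=\theta_2\wedge\omega_3-\theta_3\wedge\omega_2$ and its cyclic permutations. Here
    \begin{gather*}
        d\omega_1=2(bb'-a)\,ds\wedge\sigma_2\wedge\sigma_3,\\
        d\omega_2=\bigl((ab)'-2b\bigr)\,ds\wedge\sigma_3\wedge\sigma_1,\qquad d\omega_3=\bigl((ab)'-2b\bigr)\,ds\wedge\sigma_1\wedge\sigma_2,
    \end{gather*}
    and the solution is
    \[
        \theta_1=(2-a'-Q^2)\sigma_1,\qquad\theta_2=\nu\sigma_2,\qquad\theta_3=\nu\sigma_3,\qquad \nu:=Q-b'=Q(1-v).
    \]
    Comparing with \eqref{eq:bundle-curvature}, we find
    \begin{align*}
        \calR\omega_2&=d\theta_2-\theta_3\wedge\theta_1=\frac{\nu'}{b}e^{02}+\frac{\nu(a'+Q^2)}{ab}e^{31},\\
        \calR\omega_3&=d\theta_3-\theta_1\wedge\theta_2=\frac{\nu'}{b}e^{03}+\frac{\nu(a'+Q^2)}{ab}e^{12}.
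    \end{align*}
    Taking self-dual parts shows that $\omega_2$ and $\omega_3$ are eigenvectors of $A$ with a common eigenvalue. A repeated eigenvalue must be the middle one, so
    \[
        2\lambda_2=\frac{\nu'}{b}+\frac{(1-v)(a'+Q^2)}{b^2}.
    \]
    Now $Q$ is increasing, $v$ is decreasing, and $v<2/k\leq 2/3$. Therefore $\nu'>0$ and $1-v>1/3$. This gives \eqref{eq:lambda2} for $s>0$. It extends by continuity to the zero section, where $a'=k$.
\end{proof}

\section{The stability inequality}\label{sec:inequality}

Throughout this section, $(M^4,g,f)$ is any connected oriented steady gradient Ricci soliton. Put $f_i=\nabla_if$, $\Delta_f=\Delta+\nabla_{\nabla f}$ and $L=\Delta_f+2\Rm$. The operator $L$ is symmetric for the weight $e^f$, and $\calE[h]=-\int_M\inner{Lh}{h}e^f$. We use the standard soliton identities (see for example \cite{petersen-wylie})
\begin{equation}\label{eq:soliton-identities}
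    (\nabla_i+f_i)R_{ijkl}=0,\qquad L\Ric=0,\qquad \Delta_ff=R+|\nabla f|^2=c,
\end{equation}
where $c$ is a constant.

\subsection{A Weitzenb\"ock formula}

Let $d$ be the exterior covariant derivative on $\Lambda^+$-valued forms, and let $\delta_f$ be its adjoint for the weight $e^f$. On sections $\Sigma$ of $\Lambda^2\otimes\Lambda^+$, define the symmetric operator $\Box=-(d\delta_f+\delta_fd)$. For compactly supported $\Sigma$, set
\[
    \calQ[\Sigma]=-\int_M\inner{\Box\Sigma}{\Sigma}e^f=\int_M\bigl(|d\Sigma|^2+|\delta_f\Sigma|^2\bigr)e^f\geq 0.
\]
The second Bianchi identity says that $dF=0$, and the first identity in \eqref{eq:soliton-identities} says that $\delta_fF=0$. Therefore
\begin{equation}\label{eq:F-harmonic}
    \Box F=0.
\end{equation}

The next two lemmas amount to the formula of \cite[Proposition 8]{naff-ozuch} for trace-free tensors. We derive them in our normalization.

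\begin{lemma}\label{lem:weitzenbock}
    We have $\Box=\Delta_f+\calK$, where
    \[
        \calK(\gamma\otimes\omega)=2\calR\gamma\otimes\omega+\frac12\sum_\alpha[\calR\omega_\alpha,\gamma]\otimes[\omega_\alpha,\omega].
    \]
\end{lemma}

\begin{proof}
    From the definitions,
    \begin{align*}
        -(\delta_fd\Sigma)_{jk}&=(\nabla_i+f_i)(\nabla_i\Sigma_{jk}+\nabla_j\Sigma_{ki}+\nabla_k\Sigma_{ij}),\\
        -(d\delta_f\Sigma)_{jk}&=\nabla_j\bigl((\nabla_i+f_i)\Sigma_{ik}\bigr)-\nabla_k\bigl((\nabla_i+f_i)\Sigma_{ij}\bigr).
    \end{align*}
    Adding these gives
    \[
        (\Box\Sigma)_{jk}=\Delta_f\Sigma_{jk}+T_{jk}-T_{kj},\qquad T_{jk}=[\nabla_j,\nabla_i]\Sigma_{ik}+(\nabla_jf_i)\Sigma_{ik}.
    \]
    For $\Sigma=\gamma\otimes\omega$, the Ricci identity and \eqref{eq:bundle-curvature} yield
    \[
        T_{jk}=\bigl((\nabla^2f-\Ric)_{jl}\gamma_{lk}+R_{jikl}\gamma_{il}\bigr)\omega+\frac12\sum_\alpha(\calR\omega_\alpha)_{ji}\gamma_{ik}\,[\omega_\alpha,\omega].
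    \]
    The first term vanishes by \eqref{eq:soliton}, and $R_{jikl}\gamma_{il}=(\calR\gamma)_{jk}$ by the first Bianchi identity. Antisymmetrizing in $j$ and $k$ finishes the proof.
\end{proof}

Let $P=(\tr A)I-A$, acting on the second factor of $\Lambda^-\otimes\Lambda^+$. Its eigenvalues are the sums $\lambda_\alpha+\lambda_\beta$ with $\alpha\neq\beta$.

\begin{lemma}\label{lem:tracefree}
    For every compactly supported section $S$ of $\Lambda^-\otimes\Lambda^+$,
    \[
        \calE[\tau S]=\calQ[S]+2\int_M\inner{PS}{S}e^f.
    \]
\end{lemma}

\begin{proof}
    We claim that pointwise, modulo multiples of $g$,
    \begin{equation}\label{eq:algebraic}
        2\Rm(\tau S)\equiv\tau\bigl((\calK S)^--2PS\bigr).
    \end{equation}
    By linearity we may take $S=\eta\otimes\omega$. Since $\Lambda^+$ commutes with $\Lambda^-$, Lemma \ref{lem:weitzenbock} gives
    \[
        \tau\bigl((\calK S)^-\bigr)=-2(C\eta)\omega-\frac12\sum_{\alpha,\beta}B_{\alpha\beta}[\eta_\beta,\eta][\omega_\alpha,\omega].
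    \]
    For the same reason, \eqref{eq:Rm-action} with $h=-\eta\omega$ gives
    \[
        2\Rm(\tau S)=\sum_{\alpha,\beta}\Bigl(A_{\alpha\beta}\,\eta(\omega_\beta\omega\omega_\alpha)+C_{\alpha\beta}(\eta_\beta\eta\eta_\alpha)\omega+B_{\alpha\beta}\bigl(\eta_\beta\eta\,\omega\omega_\alpha+\eta\eta_\beta\,\omega_\alpha\omega\bigr)\Bigr).
    \]
    By \eqref{eq:quaternions},
    \begin{gather*}
        \sum_{\alpha,\beta}A_{\alpha\beta}\,\omega_\beta\omega\omega_\alpha=(\tr A)\omega-2A\omega,\qquad
        \sum_{\alpha,\beta}C_{\alpha\beta}\,\eta_\beta\eta\eta_\alpha=(\tr C)\eta-2C\eta,\\
        \eta_\beta\eta\,\omega\omega_\alpha+\eta\eta_\beta\,\omega_\alpha\omega\equiv-\tfrac12[\eta_\beta,\eta][\omega_\alpha,\omega].
    \end{gather*}
    For the last relation, split each of $\eta_\beta\eta$ and $\omega_\alpha\omega$ into a multiple of $g$ and half a commutator. As $\tr C=\tr A$, we conclude that $2\Rm(\tau S)\equiv\tau((\calK S)^-)+2\eta(P\omega)$, which is \eqref{eq:algebraic}.

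    Since $\tau$ is a parallel isometry onto $S^2_0$, it follows that
    \[
        |\nabla\tau S|^2-2\inner{\Rm(\tau S)}{\tau S}=|\nabla S|^2-\inner{\calK S}{S}+2\inner{PS}{S}.
    \]
    Integrate against $e^f$ and apply Lemma \ref{lem:weitzenbock}.
\end{proof}

\subsection{An energy identity}

We now treat arbitrary symmetric tensors. If $R>0$, then each of them can be written uniquely as
\begin{equation}\label{eq:decomposition}
    h=\varphi\Ric+\tau S,\qquad \varphi=\frac{\tr h}{R},\qquad S\in\Lambda^-\otimes\Lambda^+.
\end{equation}

\begin{proposition}\label{prop:identity}
    Suppose that $R>0$. Then every smooth compactly supported symmetric $2$-tensor $h$, decomposed as in \eqref{eq:decomposition}, satisfies
    \[
        \calE[h]=\calQ[S+\varphi F]+\int_M\Bigl(2\inner{PS}{S}+4\bigl((\tr A)^2-|A|^2\bigr)|\nabla\varphi|^2\Bigr)e^f.
    \]
\end{proposition}

\begin{proof}
    For a tensor field $\Phi$, put $\calD\Phi=(\Delta_f\varphi)\Phi+2\nabla_{\nabla\varphi}\Phi$. Then $\inner{\calD\Phi}{\Phi}e^f=\operatorname{div}(e^f|\Phi|^2\nabla\varphi)$, and so
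    \[
        -\int_M\inner{\calD\Phi}{\varphi\Phi}e^f=\int_M|\Phi|^2|\nabla\varphi|^2e^f.
    \]
    Both $L$ and $\Box$ differ from $\Delta_f$ by terms of order zero. Since $L\Ric=0$ and $\Box F=0$, we have $L(\varphi\Ric)=\calD\Ric$ and $\Box(\varphi F)=\calD F$. By the symmetry of $L$ and $\Box$,
    \begin{align*}
        \calE[\tau S+\varphi\Ric]&=\calE[\tau S]-2\int_M\inner{\calD\Ric}{\tau S}e^f+\int_M|\Ric|^2|\nabla\varphi|^2e^f,\\
        \calQ[S+\varphi F]&=\calQ[S]-2\int_M\inner{\calD F}{S}e^f+\int_M|F|^2|\nabla\varphi|^2e^f.
    \end{align*}
    The operator $\calD$ commutes with parallel bundle maps, and the trace-free part of $\Ric$ is $\tau F^-$. Hence
    \[
        \inner{\calD\Ric}{\tau S}=\inner{\tau\calD F^-}{\tau S}=\inner{\calD F}{S},
    \]
    and the two middle terms are equal. Subtract the second formula from the first, and use Lemma \ref{lem:tracefree} and \eqref{eq:Ric-F}.
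\end{proof}

\begin{remark}
    If $|A|\leq\tr A$, then $P\geq 0$. So Proposition \ref{prop:identity} gives $\calE\geq 0$ on any oriented four-dimensional steady soliton with $R>0$ and $|W^+|^2\leq R^2/24$, where $W^+$ is normed as an endomorphism of $\Lambda^+$. K\"ahler solitons, for which $A$ has eigenvalues $0,0,R/4$, lie on the boundary of this condition.
\end{remark}

\subsection{Proof of Theorem \ref{thm:criterion}}

Assume the hypotheses of the theorem, so that $\lambda_2>0$ everywhere.

\medskip
\noindent\textbf{Nonnegativity.}
At a given point, choose the coframe so that $A=\diag(\lambda_1,\lambda_2,\lambda_3)$. By \eqref{eq:F-harmonic} and Lemma \ref{lem:weitzenbock}, $\Delta_fF=-\calK F$. The coefficient of $\omega_1\otimes\omega_1$ in this equation is the soliton form of Hamilton's evolution equation \cite{hamilton}:
\begin{equation}\label{eq:hamilton}
    (\Delta_fA)_{11}=-2\Bigl(\lambda_1^2+2\lambda_2\lambda_3+\sum_\beta B_{1\beta}^2\Bigr)<0.
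\end{equation}
Suppose that $\lambda_1$ is negative somewhere. Since the curvature tends to zero at infinity, $\lambda_1$ attains its minimum at some point $o$. Extend $\omega_1$ from $o$ by parallel transport along radial geodesics. The function $\frac12\inner{A\omega_1}{\omega_1}$ then has a local minimum at $o$, and its $f$-Laplacian there equals $(\Delta_fA)_{11}$. This contradicts \eqref{eq:hamilton}, so $A\geq 0$.

It follows that
\begin{equation}\label{eq:positivity}
    R\geq 8\lambda_2>0,\qquad P\geq\lambda_2I,\qquad (\tr A)^2-|A|^2\geq 2\lambda_2^2.
\end{equation}
Proposition \ref{prop:identity} therefore applies, and gives
\begin{equation}\label{eq:lower-bound}
    \calE[h]\geq\int_M\bigl(2\lambda_2|S|^2+8\lambda_2^2|\nabla\varphi|^2\bigr)e^f\geq 0.
\end{equation}

\medskip
\noindent\textbf{Strictness.}
Now assume also that $\Ric\notin L^2(e^f)$, and let $\norm{\cdot}$ be the norm of $L^2(e^f)$. Since $R>0$, \eqref{eq:soliton-identities} gives $c>0$ and $|\nabla f|\leq\sqrt c$. For compactly supported $h$, integration by parts yields
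\[
    c\norm{h}^2=\int_M(\Delta_ff)|h|^2e^f=-2\int_M\inner{\nabla_{\nabla f}h}{h}e^f\leq 2\sqrt c\,\norm{\nabla h}\,\norm{h}.
\]
This is the well-known Poincar\'e inequality $\norm{\nabla h}^2\geq\frac c4\norm{h}^2$; compare \cite{deruelle,law}. It thus suffices to find $\varepsilon>0$ such that $\calE[h]\geq\varepsilon\norm{\nabla h}^2$ for all such $h$.

If there is no such $\varepsilon$, then there are smooth compactly supported tensors $h_n$ with $\norm{\nabla h_n}=1$ and $\calE[h_n]\to 0$. They satisfy $\norm{h_n}^2\leq 4/c$. By Rellich's theorem, a subsequence converges in $L^2_{\mathrm{loc}}$ to a tensor $h$, and $\norm{h}^2\leq 4/c$ by Fatou's lemma. Because the curvature tends to zero at infinity, we may pass to the limit in the curvature term:
\[
    2\int_M\inner{\Rm(h)}{h}e^f=\lim_{n\to\infty}2\int_M\inner{\Rm(h_n)}{h_n}e^f=\lim_{n\to\infty}\bigl(1-\calE[h_n]\bigr)=1.
\]
In particular $h\neq 0$.

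Write $h_n=\varphi_n\Ric+\tau S_n$ as in \eqref{eq:decomposition}. Then $\varphi_n\to\varphi:=\tr h/R$ in $L^2_{\mathrm{loc}}$. The function $\lambda_2$ is continuous and positive, so \eqref{eq:lower-bound} shows that $S_n\to 0$ and $\nabla\varphi_n\to 0$ in $L^2_{\mathrm{loc}}$. Hence $h=\varphi\Ric$, and $\varphi$ is a constant because $M$ is connected. This constant is nonzero, so $\Ric\in L^2(e^f)$, a contradiction. \qed

\section{Conclusion: strict linear stability}\label{sec:conclusion}

\begin{proof}[Proof of Theorem \ref{thm:stability}]
    By Lemma \ref{lem:appleton-curvature}, the curvature of Appleton's soliton tends to zero at infinity, and $\lambda_2>0$ everywhere. So Theorem \ref{thm:criterion} applies, and it remains only to check that $\Ric\notin L^2(e^f)$. By \eqref{eq:positivity} and \eqref{eq:lambda2},
    \[
        |\Ric|\geq\frac R2\geq 4\lambda_2\geq\frac{2Q^2}{3b^2}.
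    \]
    Since $f\geq 0$ and the level sets of $s$ have volume proportional to $ab^2$, the integral $\int_M|\Ric|^2e^f$ is at least a positive multiple of $\int_0^\infty Q^4ab^{-2}\,ds$. By \eqref{eq:asymptotics}, this integrand is asymptotic to $(c_*\sqrt s)^{-1}$, so the integral diverges.
\end{proof}

\begin{thebibliography}{99}

\bibitem{appleton}
A.~Appleton, \emph{A family of non-collapsed steady Ricci solitons in even dimensions greater or equal to four}, preprint (2017), arXiv:1708.00161.

\bibitem{artacho}
D.~Artacho, \emph{Stability of Einstein 4-manifolds satisfying a chiral curvature condition}, preprint (2026), arXiv:2609.15159.

\bibitem{brendle}
S.~Brendle, \emph{Rotational symmetry of Ricci solitons in higher dimensions}, J. Differential Geom. \textbf{97} (2014), 191--214.

\bibitem{chi}
H.-D.~Cao, R.~Hamilton, and T.~Ilmanen, \emph{Gaussian densities and stability for some Ricci solitons}, preprint (2004), arXiv:math/0404165.

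\bibitem{cao-xie}
H.-D.~Cao and J.~Xie, \emph{Four-dimensional complete gradient shrinking Ricci solitons with half positive isotropic curvature}, Math. Z. \textbf{305} (2023), arXiv:2211.09091.

\bibitem{deng-wang}
Y.~Deng and G.~Wang, \emph{Classification of cohomogeneity one steady gradient Ricci solitons in dimensions four and five}, preprint (2026), arXiv:2611.08206.

\bibitem{deruelle}
A.~Deruelle, \emph{Stability of non compact steady and expanding gradient Ricci solitons}, Calc. Var. Partial Differential Equations \textbf{54} (2015), 2367--2405.

\bibitem{fks}
J.~Fine, K.~Krasnov, and M.~Singer, \emph{Local rigidity of Einstein 4-manifolds satisfying a chiral curvature condition}, Math. Ann. \textbf{379} (2021), 569--588.

\bibitem{hamilton}
R.~S.~Hamilton, \emph{Four-manifolds with positive curvature operator}, J. Differential Geom. \textbf{24} (1986), 153--179.

\bibitem{hhs}
D.~Han, A.~G.~Hebbar, and N.~\v{S}e\v{s}um, \emph{Geometry of symmetric 4d steady solitons}, preprint (2026), arXiv:2611.40481.

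\bibitem{lavoyer-thompson}
L.~Lavoyer and A.~Thompson, \emph{Linear stability of steady and expanding K\"ahler--Ricci solitons}, preprint (2026), arXiv:2609.21472.

\bibitem{law}
M.~B.~Law, \emph{Uniqueness and stability of Appleton's solitons}, preprint (2026), arXiv:2611.10444.

\bibitem{naff-ozuch}
K.~Naff and T.~Ozuch, \emph{Linear stability and instability of K\"ahler Ricci solitons}, preprint (2025), arXiv:2511.15885.

\bibitem{petersen-wylie}
P.~Petersen and W.~Wylie, \emph{On the classification of gradient Ricci solitons}, Geom. Topol. \textbf{14} (2010), 2277--2300.

\bibitem{ribeiro-tran}
E.~Ribeiro Jr. and H.~Tran, \emph{Steady conformally K\"ahler Ricci solitons with isoparametric potential}, preprint (2026), arXiv:2610.40994.

\end{thebibliography}

\end{document}
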